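\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand\diag{{\operatorname{diag}}}
\newcommand\tr{{\operatorname{tr}}}
\newcommand\conv{{\operatorname{conv}}}
\newcommand\W{{\mathcal{W}}}

\begin{document}

\title[On Ivanov's Simplicity Criterion]{On Ivanov's Simplicity Criterion for Reduced Amalgamated Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under the original hypotheses, of Ivanov's criterion for simplicity and uniqueness of
trace of a reduced amalgamated free product of $C^*$-algebras. In the tracial case the method also removes one of
the hypotheses and determines the whole positive cone of the $K_0$ group. A direct argument for the
Baumslag--Solitar groups is included.
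\end{abstract}

\maketitle

\section{Introduction}

In \cite{P75} Powers used averages of unitary conjugates to show that $C^*_r(F_2)$ is simple and has only one
trace. His method was carried over to reduced free products by Avitzour \cite{A82}, to amalgams of groups by
de la Harpe \cite{dlH85}, and to Voiculescu's reduced amalgamated free products \cite{V85} by McClanahan
\cite{M94} and Ivanov \cite{I07}. The main result of Ivanov's paper is the criterion \cite[Theorem 4.5]{I07},
recalled below as Theorem \ref{thm:main}. He used it to decide which Baumslag--Solitar groups are $C^*$-simple.
The recent theorems on amalgamated free products in \cite{GKPT26} and \cite{KP26} reach the stronger conclusion
of selflessness. They assume, however, that unitaries from a single factor conjugate the amalgamated subalgebra
off itself, whereas Ivanov allows words of any length. As far as we know, his argument has remained the only
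proof of the criterion in full generality.
\par
Most of that argument lies in \cite[Lemma 4.4]{I07}, which conjugates a given element $x$ into the span of the
words of one type. This requires following five types of words through each conjugation, and then an induction
on the number of unwanted words. We use essentially the same unitaries $w$, in the same order, and we also finish
by averaging. But we only ask that one corner $Pw^*xwP$ be small. In this corner words cancel against each other
without remainder terms, and the norm of the corner can only decrease when $w$ is prolonged. So a term that has
been made small never needs to be examined again, and the case analysis disappears.
\par
The ingredients have precedents. Removing terms by compressing with isometries goes back to Cuntz \cite{Cu77}.
The projection $P$ and its Toeplitz type relations were studied by Hasegawa \cite{H16}. Small corners appear in
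Ozawa's PHP property \cite{O25}, which is the tool of \cite{GKPT26}. Our negligible elements are analogous to the
slender tree automorphisms of de la Harpe and Pr\'eaux \cite{HP11}.
\par
Extending work of Anderson, Blackadar and Haagerup \cite{ABH91} and of Dykema and R\o rdam \cite{DR98}, Ivanov
also determined the order on the subgroup of ${\bf K_0}$ that comes from the two factors. In the last section,
which is not needed for the main theorem, the same corners give the order on all of ${\bf K_0}$.

\section{The Reduced Amalgamated Free Product and Preliminaries}

We recall what we need of the construction in \cite{V85}. Let $B$ be a unital $C^*$-subalgebra of $A_1$ and of
$A_2$, and let $E_i : A_i \to B$ be conditional expectations such that $A_i$ acts faithfully on the Hilbert
$B$-module $L^2(A_i,E_i)$. Put $A_i^{\circ} = \ker E_i$ and let $M_i^{\circ}$ be the closure of its image in
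$L^2(A_i,E_i)$. The algebra $(A,E) = (A_1,E_1)*(A_2,E_2)$ is generated by copies of $A_1$ and $A_2$ acting on
$$M = \xi B \oplus \bigoplus_{l \geq 1} \ \bigoplus_{i_1 \neq i_2, \dots, i_{l-1} \neq i_l}
M_{i_1}^{\circ} \otimes_B \cdots \otimes_B M_{i_l}^{\circ}.$$
The expectation $E(x) = \langle \xi, x\xi \rangle$ extends $E_1$ and $E_2$, and $A\xi$ is dense in $M$. The algebra
$B$ acts on the left of each summand. An element $a \in A_i^{\circ}$ acts by $\zeta \mapsto \hat{a} \otimes \zeta$
on every summand that does not begin with $M_i^{\circ}$, where $\hat{a} \otimes \xi b$ means $\hat{a}b$.
\par
A \emph{word} is a product $a_1 \cdots a_l$, $l \geq 1$, whose letters come alternately from $A_1^{\circ}$ and
$A_2^{\circ}$, starting with either. The expectation $E$ vanishes on words. If the words $y = a_1 \cdots a_l$ and
$z = c_1 \cdots c_l$ begin in the same algebra and $b \in B$, the definition of the inner product of $M$ reads
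\begin{equation} \label{equ:nested}
E(z^*by) = E(c_l^* \cdots E(c_2^* E(c_1^* b a_1) a_2) \cdots a_l).
\end{equation}
A word is \emph{positive} if it begins in $A_1^{\circ}$ and ends in $A_2^{\circ}$, and its \emph{degree} is then
half its length. We denote the span of the positive words by $\Lambda$.
\par
Let $P$ be the projection of $M$ onto the sum of $\xi B$ and the summands beginning with $M_1^{\circ}$. It commutes
with $B$ and fixes $\xi$. A word $y$ ending in $A_2^{\circ}$ acts on $PM$ by $\zeta \mapsto y\xi \otimes \zeta$.
Hence $PyP = 0$ if $y$ also begins in $A_2^{\circ}$, while for positive words $y,z$ of equal degree and $b \in B$
we have
\begin{equation} \label{equ:cancel}
yP = PyP, \qquad Pz^*byP = E(z^*by)P.
\end{equation}
For the same reason (\ref{equ:cancel}) holds with $1-P$ in place of $P$ for words of equal length that begin in
$A_2^{\circ}$ and end in $A_1^{\circ}$.
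\par
For a positive word $w$ with unitary letters we define a seminorm on $A$ by
$$\|x\|_w = \|Pw^*xwP\|.$$
Since $wP = PwP$, it depends only on $PxP$, and
\begin{equation} \label{equ:mono}
\|x^*\|_w = \|x\|_w \leq \|x\|, \qquad \|x\|_{ww'} = \|w^*xw\|_{w'} \leq \|x\|_w.
\end{equation}

\section{Simplicity and Uniqueness of Trace}

Fix a state $\phi_B$ on $B$ and put $\phi = \phi_B \circ E$. Ivanov's hypotheses are the following.

\begin{itemize}
\item[(H1)] There are unitaries $u_i, u_i' \in A_i^{\circ}$, $i = 1,2$, such that $E(u_i u_i'^*) = 0$ for one value
of $i$ and $u_i' = u_i$ for the other.
\item[(H2)] There are multiplicatively closed sets $1 \in \tilde{A}_i \subset A_i$ with dense span, stable under
the maps $a \mapsto E(a)$, $a \mapsto a - E(a)$ and $a \mapsto a - \phi(a)1$, and having the same intersection
$\tilde{B}$ with $B$. There are sets of unitaries $W_i \subset \tilde{A}_i \cap A_i^{\circ}$ with
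$W_i^* \subset \tilde{A}_i$, and $\phi$ is invariant under conjugation by some $v_1 \in W_1$ and some
$v_2 \in W_2$.
\item[(H3)] For each finite set $F \subset \tilde{B} \cap \ker\phi$ there is a word $\nu$ with letters in
$W_1 \cup W_2$ such that $E(\nu F \nu^*) = 0$.
\item[(H4)] There is $\omega \in W_1$ (or $\omega \in W_1W_2$) such that for each $b \in \tilde{B}$ some
$\omega_b \in W_1$ (respectively $\omega_b \in W_1W_2$) satisfies $E(\omega_b^* b \omega) = 0$.
\end{itemize}

\begin{thm}[{\cite[Theorem 4.5]{I07}}] \label{thm:main}
Assume (H1)--(H4), and let $\mathcal{G}$ be the group generated by $W_1$, $W_2$ and the unitaries in (H1). Then
\begin{equation} \label{equ:dixmier}
\phi(x)1 \in \overline{\conv} \{ gxg^* \mid g \in \mathcal{G} \} \quad \text{for all } x \in A.
\end{equation}
Consequently:
\par
(1) $A$ is simple whenever the GNS representation of $\phi_B$ is faithful.
\par
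(2) Every state on $A$ that is invariant under conjugation by $\mathcal{G}$ equals $\phi$. In particular $A$ has no
tracial state different from $\phi$.
\end{thm}

We begin with the averaging estimate, which is the usual one (compare \cite{P75}, \cite{C79}, \cite{A82}).

\begin{lemma} \label{lemma:powers}
Let $P$ and $Q = 1-P$ be projections in a unital $C^*$-algebra, and let $s,t$ be unitaries with $sQ = QsQ$,
$tQ = QtQ$ and $Qs^*tQ = 0$. Then the unitaries $g_k = s^kt$ satisfy $Qg_k^*g_jQ = \delta_{jk}Q$, and for every $x$
$$\Big\| \frac{1}{N} \sum_{k=1}^N g_k x g_k^* \Big\| \leq \|PxP\| + \frac{2\|x\|}{\sqrt{N}}.$$
\end{lemma}

\begin{proof}
For $j < k$ we have $Qg_k^*g_jQ = (s^{k-j-1}tQ)^* \, Qs^*tQ = 0$. Hence for every $y$
$$\Big\| \sum_{k=1}^N g_k Qy g_k^* \Big\|^2 = \Big\| \sum_{k=1}^N g_k y^*Qy g_k^* \Big\| \leq N\|y\|^2.$$
Apply this to the last two terms of $x = PxP + Qx + (Qx^*P)^*$.
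\end{proof}

Now assume (H1)--(H4). Replacing $W_i$ by $W_i \cup W_i^*$ affects neither the hypotheses nor $\mathcal{G}$, so we
suppose that $W_i = W_i^*$. Let $\W$ be the semigroup of positive words with letters in $W_1 \cup W_2$. Given
$x \in \ker\phi$, we want $w \in \W$ with $\|x\|_w$ small. For $x \in B$ this is a rewording of (H3).

\begin{lemma} \label{lemma:B}
If $b \in B \cap \ker\phi$, then $\inf_{r \in \W} \|b\|_r = 0$.
\end{lemma}

\begin{proof}
The set $\tilde{B} \cap \ker\phi$ contains $E(a) - \phi(a)1$ for all $a \in \tilde{A}_1$, so its span is dense in
$B \cap \ker\phi$. By (\ref{equ:cancel}) it is therefore enough to find, for a finite set
$F \subset \tilde{B} \cap \ker\phi$, some $r \in \W$ with $E(r^*Fr) = 0$. Let $\nu$ be given by (H3) for the set
$F \cup E(v_1^*Fv_1) \subset \tilde{B} \cap \ker\phi$. Turn $\nu^*$ into a positive word $r$ by adding $v_1$ on the
left and $v_2$ on the right, each only if needed. Then $E(r^*Fr) = 0$ by (\ref{equ:nested}).
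\end{proof}

Call $y \in A$ \emph{negligible} if $\inf_{w' \in \W} \|y\|_{ww'} = 0$ for every $w \in \W$. By (\ref{equ:mono}) the
negligible elements form a closed self-adjoint subspace of $A$. Indeed, to treat a sum we prolong $w$ for the first
summand and then prolong the result for the second.

\begin{lemma} \label{lemma:words}
All elements of $\Lambda + \Lambda^*$ are negligible.
\end{lemma}

\begin{proof}
By (H2) the span of $\tilde{A}_i \cap A_i^{\circ}$ is dense in $A_i^{\circ}$. So it suffices to treat a positive
word $y$, of degree $k$ say, with letters from these sets. If $\omega \in W_1$, multiply $\omega$ and all $\omega_b$
on the right by $v_2$. This preserves (H4) by (\ref{equ:nested}), so we may assume $\omega, \omega_b \in W_1W_2$.
\par
Let $w \in \W$. The positive words $w\omega^k$ and $yw$ have equal degree, and $b = E((w\omega^k)^*yw)$ lies in
$\tilde{B}$ by (\ref{equ:nested}) and (H2). For $w' = \omega^k\omega_b$ we get from (\ref{equ:cancel}) and (H4)
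\begin{align*}
P(ww')^*y(ww')P &= P\omega_b^* \cdot P(w\omega^k)^*ywP \cdot \omega^k\omega_bP \\
&= P\omega_b^* b \omega P \cdot \omega^{k-1}\omega_bP = 0. \qedhere
\end{align*}
\end{proof}

\begin{prop} \label{prop:corner}
If $x \in A$ and $\phi(x) = 0$, then $\inf_{w \in \W} \|x\|_w = 0$.
\end{prop}

\begin{proof}
By density we may assume that, for some $n \geq 1$, $x$ is a sum of products of at most $n$ elements of
$A_1 \cup A_2$. Put $v = v_1v_2$. Multiplying a word of length $l \geq 2$ on the left by an element of
$A_1 \cup A_2$ gives a sum of words of length at least $l-1$ that end in the same algebra as before. Since $v^n$
has length $2n$, it follows that $xv^n$ is a sum of words $z$ ending in $A_2^{\circ}$.
\par
If such a $z$ begins in $A_2^{\circ}$, then $Pv^{-n}zP = Pv^{-n}PzP = 0$. Otherwise $z$ is positive, of degree $k$
say. By (\ref{equ:cancel}) the initial segments of degree $\min(k,n)$ of $v^n$ and $z$ cancel in $Pv^{-n}zP$,
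leaving some $c \in B$. Thus $Pv^{-n}zP$ equals $Pv^{k-n}cP$ if $k \leq n$, and $Pcz'P$ if $k > n$, where the
positive word $z'$ is the rest of $z$. Summing over $z$ we obtain
$$Pv^{-n}xv^nP = P(b+y)P \quad \text{with } b \in B, \ y \in \Lambda + \Lambda^*.$$
Applying $\langle \xi, \cdot \, \xi \rangle$ gives $b = E(v^{-n}xv^n)$, so $\phi(b) = \phi(x) = 0$.
\par
Let $\epsilon > 0$. Lemma \ref{lemma:B} gives $r \in \W$ with $\|b\|_r < \epsilon$, and then Lemma
\ref{lemma:words} gives $r' \in \W$ with $\|y\|_{rr'} < \epsilon$. By (\ref{equ:mono}),
$\|x\|_{v^nrr'} = \|b+y\|_{rr'} < 2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The words $s = u_2^*u_1^*$ and $t = u_2'^*u_1'^*$ satisfy $E(s^*t) = 0$ by (H1) and (\ref{equ:nested}). By the
version of (\ref{equ:cancel}) for $Q = 1-P$, they satisfy the hypotheses of Lemma \ref{lemma:powers} in the
$C^*$-algebra $\mathcal{L}(M)$ of adjointable operators. Let $x \in A$ and $x_0 = x - \phi(x)1$. For every
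$w \in \W$ that lemma gives
$$\Big\| \frac{1}{N} \sum_{k=1}^N g_kw^* x wg_k^* - \phi(x)1 \Big\| \leq \|x_0\|_w + \frac{2\|x_0\|}{\sqrt{N}}.$$
Together with Proposition \ref{prop:corner} this proves (\ref{equ:dixmier}).
\par
(1) Let $I$ be a proper closed ideal. By (\ref{equ:dixmier}), $\phi$ vanishes on $I$. So for $x \in I$ and
$a \in A$ we have $\phi_B(b^*E(a^*x^*xa)b) = 0$ for all $b \in B$. As the GNS representation of $\phi_B$ is
faithful, $E(a^*x^*xa) = 0$, that is, $xa\xi = 0$. Since $A\xi$ is dense in $M$, we get $x = 0$.
\par
(2) An invariant state $\psi$ takes the constant value $\psi(x)$ on the closed convex hull in (\ref{equ:dixmier}).
Hence $\psi(x) = \phi(x)$.
\end{proof}

\begin{remark}
In \cite{I07}, part (2) assumes that $\phi$ is $\mathcal{G}$-invariant and calls it the only invariant tracial
state. What is proved there is uniqueness among invariant states, as above. The hypotheses do not force $\phi$ to
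be a trace: take $B = \mathbb{C}$ and $A_i = M_2(\mathbb{C}) \otimes C^*_r(\mathbb{Z}_3)$, with the product of a
non-tracial state and the canonical trace, and choose all the unitaries in $\mathbb{Z}_3$.
\end{remark}

Ivanov's principal application concerns the Baumslag--Solitar groups
$BS(m,n) = \langle a,b \mid b^{-1}a^mb = a^n \rangle$, $mn \neq 0$. For these it is quickest to find the small
corners on the Bass--Serre tree \cite{S80}. This approach is due to de la Harpe and Pr\'eaux \cite{HP11} (see
\cite{BIO17} for another proof), and we give a condensed version of it for completeness.

\begin{thm}[{\cite[Theorem 4.9]{I07}}]
For $G = BS(m,n)$ the following are equivalent: $C^*_r(G)$ is simple; $C^*_r(G)$ has only one tracial state; $|m|$
and $|n|$ are distinct and at least $2$.
\end{thm}

\begin{proof}
Since $BS(m,n) \cong BS(n,m)$, we may assume $|m| \geq |n|$. If $|n| = 1$ then $G$ is solvable, and if $|m| = |n|$
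then $\langle a^m \rangle$ is normal. In both cases $G$ has an amenable normal subgroup $N \neq \{1\}$, so the
quotient map extends to a non-injective $*$-homomorphism $C^*_r(G) \to C^*_r(G/N)$. This gives a nontrivial ideal
and a second trace.
\par
Let $|m| > |n| \geq 2$. The tree has vertex set $G/\langle a \rangle$, and its directed edges are the translates of
the edge $e$ from $\langle a \rangle$ to $b\langle a \rangle$. Each vertex has $|m|$ outgoing and $|n|$ incoming
edges. Let $D_f$ be the half-tree into which an edge $f$ points, and let $P$ be the projection of $\ell^2(G)$ onto
$\ell^2(\{ g \mid g\langle a \rangle \in D_e \})$. The edges $b^{-1}e$ and $ab^{-1}e$ are distinct and point to
$\langle a \rangle$. So $b^{-1}$ and $ab^{-1}$ map the complement of $D_e$ onto disjoint subsets of itself, and
Lemma \ref{lemma:powers} applies to $s = \lambda(b^{-1})$ and $t = \lambda(ab^{-1})$.
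\par
We claim that for every $g \neq 1$ and every edge $f$ there is an edge $f'$ with $D_{f'} \subset D_f$ and
$gD_{f'} \cap D_{f'} = \emptyset$. Let $f$ point to $h\langle a \rangle$, and consider the directed ray
$hb^j\langle a \rangle$, $j \geq 0$. If $g$ fixed all its vertices, we would have $b^{-j}h^{-1}ghb^j = a^{k_j}$ with
nonzero integers $k_j$ satisfying $k_{j+1} = nk_j/m$. This is impossible because $|n| < |m|$. So $g$ moves some
vertex $o$ of the ray. As $|m| \geq 3$, some outgoing edge $f'$ at $o$ lies on neither of the geodesics $[o,go]$
and $[o,g^{-1}o]$. Then $D_{f'} \subset D_f$. The edges $f'$ and $gf'$ point away from $[o,go]$ at its two ends, so
$D_{f'}$ and $gD_{f'}$ are disjoint, as claimed.
\par
Let $\tau$ be the canonical trace and let $x \in \mathbb{C}G$ satisfy $\tau(x) = 0$. Applying the claim in turn to
the elements of the support of $x$, we get an edge $we$, $w \in G$, with $P\lambda(w)^*x\lambda(w)P = 0$. By Lemma
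\ref{lemma:powers} and density, (\ref{equ:dixmier}) holds in $C^*_r(G)$ with $\phi = \tau$ and
$\mathcal{G} = \lambda(G)$. Hence $\tau$ is the only tracial state and, $\tau$ being faithful, $C^*_r(G)$ is simple.
\end{proof}

\section{The Positive Cone of ${\bf K_0}$}

In this section $\phi_B$ is faithful and $\phi$ is a trace, which we denote by $\tau$. As is well known, $\phi$ is
a trace as soon as its restrictions to $A_1$ and $A_2$ are. We assume (H1)--(H3), but not (H4).
\par
The setting of \cite[Theorem 3.5]{I07} is the special case in which $\tilde{A}_i = A_i$ and $W_i$ consists of all
unitaries in $A_i^{\circ}$. That theorem states that a nonzero element of the subgroup of ${\bf K_0}(A)$ generated
by the images of ${\bf K_0}(A_1)$ and ${\bf K_0}(A_2)$ is positive exactly when its trace is strictly positive. It
is contained in Theorem \ref{thm:K0} below.
\par
We enlarge $\W$ to the semigroup of all positive words with unitary letters, and define negligible elements
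accordingly. Lemma \ref{lemma:B} did not use (H4), so it remains true. The words $\sigma_1 = u_1^*u_2^*$ and
$\sigma_2 = u_1'^*u_2'^*$ now lie in $\W$, and $E((\sigma_1^k)^*\sigma_2^k) = 0$ for $k \geq 1$ by
(\ref{equ:nested}). Bessel's inequality takes over the role of (H4).

\begin{lemma} \label{lemma:trace}
Lemma \ref{lemma:words} and Proposition \ref{prop:corner} hold in the present setting.
\end{lemma}

\begin{proof}
The proposition follows from Lemmas \ref{lemma:B} and \ref{lemma:words} as before. So we have to show that every
$y$ in the span $X_k$ of the positive words of degree $k$ is negligible. For $w \in \W$, (\ref{equ:cancel}) gives
$Pw^*ywP = Py'P$ with $y' \in X_k$. Hence it is enough to prove $\inf_{w \in \W} \|y\|_w = 0$ for all $y \in X_k$.
\par
Write $\|y\|_2 = \tau(y^*y)^{1/2}$ and put $c_j = E((\sigma_j^k)^*y)$ for $j = 1,2$. The elements $\sigma_j^kc_j$
are the projections of $y$ onto the mutually orthogonal subspaces $\overline{\sigma_j^kB}$ of $L^2(A,\tau)$. So
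$\|c_j\|_2^2 \leq \|y\|_2^2/2$ for some $j$. By (\ref{equ:cancel}),
$$P(\sigma_j^k)^* y \sigma_j^k P = P c_j\sigma_j^k P,$$
where $c_j\sigma_j^k \in X_k$ and $\|c_j\sigma_j^k\|_2 = \|c_j\|_2$. Given $\epsilon > 0$, we repeat this step until
we reach $w \in \W$ and $z \in X_k$ with $Pw^*ywP = PzP$ and $\|z\|_2 < \epsilon$. Put $b = E(z^*z)$, so that
$Pz^*zP = bP$ and $\tau(b) < \epsilon^2$. For $r \in \W$ we have
$$\|y\|_{wr}^2 = \|z\|_r^2 \leq \|zrP\|^2 = \|b\|_r \leq \tau(b) + \|b - \tau(b)1\|_r.$$
By Lemma \ref{lemma:B} this is less than $\epsilon^2$ for a suitable $r$.
\end{proof}

\begin{thm} \label{thm:K0}
Under the assumptions of this section $A$ is simple, $\tau$ is its only tracial state, and
$${\bf K_0}(A)^+ = \{ \gamma \in {\bf K_0}(A) \mid {\bf K_0}(\tau)(\gamma) > 0 \} \cup \{0\}.$$
\end{thm}

\begin{proof}
By Lemma \ref{lemma:trace}, the first two statements follow as in the proof of Theorem \ref{thm:main}. In
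particular $\tau$ is faithful, which gives the inclusion ``$\subset$''. For the converse let
$\tau_n = \tr_n \otimes \tau$ be the normalized trace of $M_n(A)$, and let $p,q \in M_n(A)$ be projections with
$\tau_n(p) < \tau_n(q)$. We show that $p$ is equivalent to a subprojection of $q$. We keep writing $P$ and
$Q = 1-P$ for their $n$-fold amplifications.
\par
First, for every self-adjoint $x \in M_n(A)$ and $\epsilon > 0$ there is a unitary $U \in M_n(A)$ with
\begin{equation} \label{equ:matrix}
\| PU^*xUP - \tau_n(x)P \| < \epsilon.
\end{equation}
To see this, consider the scalar matrix $T = (\tau(x_{jk}))$. After conjugating $x$ by a scalar unitary we may
assume that all diagonal entries of $T$ equal $\tau_n(x)$: diagonalize $T$ and then conjugate by the Fourier
matrix. Since $\ker\tau$ is invariant under conjugation, repeated use of Proposition \ref{prop:corner} and
(\ref{equ:mono}) gives a single $w \in \W$ with $\|x_{jk} - T_{jk}1\|_w < \epsilon/n$ for all $j,k$. The words
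$h_j = \sigma_1^j\sigma_2$ satisfy $Ph_j^*h_kP = \delta_{jk}P$, by Lemma \ref{lemma:powers} with $P$ and $Q$
interchanged. Put $U = \diag(wh_1, \dots, wh_n)$. The $(j,k)$ entry of $PU^*xUP$ differs by less than $\epsilon/n$
from $T_{jk}Ph_j^*h_kP = \delta_{jk}\tau_n(x)P$, and (\ref{equ:matrix}) follows. Because $u_1Q = Pu_1Q$, the
unitary $Uu_1$ satisfies (\ref{equ:matrix}) with $Q$ in place of $P$.
\par
Now choose $\tau_n(p) < \alpha < \beta < \tau_n(q)$. Replacing $p$ and $q$ by unitary conjugates, we may assume
that $PpP \leq \alpha P$ and $Q(1-q)Q \leq (1-\beta)Q$. Represent $M_n(\mathcal{L}(M))$ faithfully on a Hilbert
space. Unit vectors $\eta$ in the range of $p$ and $\zeta$ in the range of $1-q$ then satisfy
$\|P\eta\| \leq \sqrt{\alpha}$ and $\|P\zeta\| \geq \sqrt{\beta}$. Hence
$\|\eta - \zeta\| \geq \sqrt{\beta} - \sqrt{\alpha}$ for all such vectors, and therefore
$$\|p(1-q)\| \leq 1 - \tfrac{1}{2}(\sqrt{\beta} - \sqrt{\alpha})^2 < 1.$$
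So $pqp$ is invertible in $pM_n(A)p$, and $V = qp(pqp)^{-1/2}$ satisfies $V^*V = p$ and $VV^* \leq q$. Thus
$[q] - [p] = [q - VV^*] \in {\bf K_0}(A)^+$.
\end{proof}

\end{document}
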